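\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}
\usepackage[margin=22mm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pab}{\pi^{\mathrm{ab}}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\kb}{\overline{k}}
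\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Class field theory for normal varieties and finite abelian torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{geometric class field theory, fundamental group schemes, Albanese varieties with modulus, positive characteristic}
\subjclass{14F35, 14L15, 14K30}

\begin{abstract}
Let $U$ be a normal variety of any dimension over an algebraically closed field of positive characteristic. For every bound $\fm$ on ramification, we prove that the abelianized Nori fundamental group scheme of $U$ with modulus $\fm$ is an extension of the Serre--Oort fundamental group of the Albanese variety with modulus $\fm$ by a \emph{finite} group scheme. This extends to all dimensions a theorem of Cais and Otabe on curves. We compute the kernel for normal crossings pairs and in the limit over all moduli. The limit kernel is finite when $U$ is affine, but for smooth surfaces even its \'etale part can be infinite. We also give a version over arbitrary ground fields.
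\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$. In the class field theory of Lang, Rosenlicht and Serre \cite{Serre}, the abelian covers of a smooth curve $U$ are obtained from isogenies onto the generalized Jacobians $J_{X,\fm}$ of its compactification $X$. Cais and Otabe \cite[Theorem 1.1]{CO} proved the same for fppf torsors under all finite commutative group schemes. Their result is an isomorphism
\begin{equation}\label{eq:CO}
\pab(U)\simeq\varprojlim_{\fm}\varpi_1(J_{X,\fm}),
\end{equation}
where $\pab(U)$ is the abelianized Nori fundamental group scheme \cite{Nori}, $\varpi_1$ is the Serre--Oort fundamental group \cite{Oort}, and $\fm$ runs over the moduli supported outside $U$. Yamashiro \cite[Theorem 1.4]{Yam} has since extended \eqref{eq:CO} to curves over any field. In higher dimension there is a classical analogue in the unramified case. For a smooth projective variety $X$ with Albanese variety $B$, one has an exact sequence
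\begin{equation}\label{eq:proper}
0\longrightarrow(\Pic^{\tau}_X/\Pic^0_{X,\red})^{\vee}\longrightarrow\pab(X)\longrightarrow\varpi_1(B)\longrightarrow0,
\end{equation}
whose first term, a Cartier dual, is finite \cite{Antei}, \cite[Corollary 7.2]{Langer}.

Our aim is a common generalization of \eqref{eq:CO} and \eqref{eq:proper}. Following Deligne (see \cite{EK}), we bound ramification by restricting to curves. If $X$ is a compactification of a variety $U$ and $D$ is an effective Cartier divisor with support $X\setminus U$, then every smooth projective curve $\nu\colon C\to X$ meeting $U$ carries the modulus $\nu^*D$. A \emph{modulus on $U$} is any family $\fm=(\fm_\nu)$ bounded by a family of this form. Let $\pab(U,\fm)$ be the quotient of $\pab(U)$ classifying the torsors whose restriction to each curve comes from an isogeny onto $J_{C,\fm_\nu}$. Let $\Alb(U,\fm)$ be the universal proalgebraic group receiving a map from $U$ with modulus $\fm_\nu$ on each curve. Precise definitions are in \S\ref{sec:modulus}.

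\begin{thm}\label{thm:main}
Let $U$ be a normal variety over $k$, of any dimension. For every modulus $\fm$ on $U$, the group $\Alb(U,\fm)$ is smooth, connected and of finite type, and there is a natural exact sequence of profinite group schemes
\[
0\longrightarrow N(U,\fm)\longrightarrow\pab(U,\fm)\longrightarrow\varpi_1(\Alb(U,\fm))\longrightarrow0
\]
in which $N(U,\fm)$ is a \emph{finite} group scheme. Passing to the limit gives an exact sequence
\[
0\longrightarrow N(U)\longrightarrow\pab(U)\longrightarrow\varprojlim_{\fm}\varpi_1(\Alb(U,\fm))\longrightarrow0,
\qquad N(U)=\varprojlim_{\fm}N(U,\fm).
\]
\end{thm}

\begin{rem}
Concretely, let $G$ be a finite commutative group scheme and $P$ a $G$-torsor with modulus $\fm$. Then there is a subgroup $G_0\subset G$, of order bounded in terms of $(U,\fm)$ alone, such that $P/G_0$ is pulled back from a unique extension of $\Alb(U,\fm)$ by $G/G_0$. No smooth compactification is assumed to exist. When $X$ is smooth and $\fm_\nu=(\nu^*D)_{\red}+\nu^*(D-D_{\red})$, the group $\Alb(U,\fm)$ is Russell's Albanese variety with modulus \cite[Theorem 0.3]{Russell}. Normality cannot be dropped: a projective nodal cubic has \'etale fundamental group $\widehat{\Z}$, and all its maps to commutative algebraic groups are constant.
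\end{rem}

The proof has two parts. For a normal crossings pair, we express the torsors with modulus through the cohomology of a sheaf of Witt covectors with bounded poles, saturated under Frobenius. This sheaf is not coherent, but its polar part has finitely generated cohomology over the noetherian ring $W(k)[F]$, and this gives finiteness (\S\ref{sec:snc}). We then descend along an alteration (\S\ref{sec:normal}). The theorem of Cais and Otabe is an input to both parts.

The method also computes the kernel. Let $b\colon U\to B$ be the universal morphism to an abelian variety \cite{SerreAlb}, let $CW=\varinjlim W_n$ be the group of Witt covectors, and put
\[
\NS(U):=\Pic(U)/b^*\Pic^0(B),\qquad M(U):=\Cok\bigl(b^*\colon\Ext^1(B,CW)\to H^1(U,CW)\bigr).
\]
For a Dieudonn\'e module $M$, let $M_{\fin}$ be the sum of its submodules of finite length over $W(k)$. A profinite commutative group scheme is determined by its homomorphisms to $\G_m$ and $CW$.

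\begin{thm}\label{thm:kernel}
For every normal variety $U$, the group $\NS(U)_{\tors}$ is finite, and
\[
\Hom(N(U),\G_m)\simeq\NS(U)_{\tors},\qquad\Hom(N(U),CW)\simeq M(U)_{\fin}.
\]
In particular, if $H^1(U,\cO_U)=0$, for instance if $U$ is affine, there is an exact sequence
\[
0\longrightarrow\Diag(\NS(U)_{\tors})\longrightarrow\pab(U)\longrightarrow\varprojlim_{\fm}\varpi_1(\Alb(U,\fm))\longrightarrow0.
\]
\end{thm}

Thus \eqref{eq:CO} holds verbatim for a normal affine variety exactly when $\NS(U)$ is torsion-free, as it is for curves. Theorem \ref{thm:snc} gives a similar formula for $N(U,\fm)$ in the normal crossings case.

One would hope that $N(U)$ itself is always finite, at least on \'etale parts. This is false, so the modulus in Theorem \ref{thm:main} cannot be removed.

\begin{thm}\label{thm:counter}
Let $k$ be any algebraically closed field of characteristic $p>0$.
\begin{enumerate}
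\item If $U$ is the product of a supersingular elliptic curve and $\A^1$, then the local-local part of $N(U)$ is infinite.
\item There is a smooth surface $U$ over $k$ such that every morphism from $U$ to a commutative algebraic group is constant, while $\pi_1^{\text{\rm\'et}}(U)$ surjects onto $\Z_p$. In particular, the \'etale part of $N(U)$ is infinite.
\end{enumerate}
\end{thm}

In \S\ref{sec:fields} we let the ground field be arbitrary. Theorem \ref{thm:main} carries over to perfect fields. Over any field, $N(U)$ still has finite image in each $\pab(U,\fm)$, and it is finite when $U$ is affine.

\begin{rem}
We indicate the relation to earlier work in higher dimension.
\begin{enumerate}
\item That abelian \'etale covers of a function field come from isogenies goes back to Lang; see \cite[VI]{Serre} and \cite[Theorem 0.4]{Russell}. For \'etale covers with bounded ramification over \emph{finite} fields, finiteness and reciprocity theorems are due to Kerz and Saito \cite{KS1,KS2}, and Russell \cite{Russell2} relates these covers to the Albanese variety with modulus. A logarithmic version of \eqref{eq:proper} is given by Sen \cite{Sen}. Theorem \ref{thm:main} allows wild ramification and non-reduced group schemes together, over any algebraically closed field of characteristic $p$.
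\item R\"ulling and Saito \cite{RS} define conductors for finite flat torsors in all dimensions, and To\"en \cite{Toen} constructs a universal proalgebraic object computing flat cohomology. We do not use these theories.
\item The filtrations in \S\ref{sec:snc} are those of Brylinski \cite{Bry} and Kato--Russell \cite{KR}. Detecting them by a differential form and by tangent curves is an idea from the theory of Kato's refined Swan conductor; cf.\ \cite{KR,KS2}. The use of Witt vector cohomology to study isogenies is due to Serre \cite{SerreMex}.
\end{enumerate}
\end{rem}

\section*{Notation and conventions}

\begin{itemize}[leftmargin=*]
\item Except in \S\ref{sec:fields}, the field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, separated and of finite type. A \emph{$k$-group} is a commutative group scheme of finite type, and a \emph{proalgebraic group} is an object of the pro-category of $k$-groups. This category is abelian, with exact filtered limits \cite[I.4]{Oort}. The sum of a family of subgroups is the smallest subgroup containing them. A subgroup has \emph{finite index} if the quotient is a finite $k$-group. Torsors are fppf torsors.

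\item We write $\varpi_0(H)$ for the largest profinite quotient of $H$. By \cite[II.7, II.14]{Oort} and \cite{Brion}, the functor $\varpi_1$ commutes with filtered limits, and a short exact sequence $0\to H'\to H\to H''\to0$ induces an exact sequence
\[
0\to\varpi_1(H')\to\varpi_1(H)\to\varpi_1(H'')\to\varpi_0(H')\to\varpi_0(H)\to\varpi_0(H'')\to0.
\]
If $\varpi_0(H)=0$, then $\Hom(\varpi_1(H),G)=\Ext^1(H,G)$ for finite $G$. For a $k$-group $H$, the group $\varpi_0(H)$ is finite, so \emph{a surjection of $k$-groups induces a map on $\varpi_1$ with finite cokernel}. If $\dim H>0$, the Frobenius isogenies show that $\varpi_1(H)$ is infinite.

\item Elements of $CW$ are written $a=(\dots,a_2,a_1,a_0)$, with almost all entries zero. Thus $Fa=(\dots,a_1^p,a_0^p)$ and $Va=(\dots,a_2,a_1)$. The functors $\Hom(-,\G_m)$ and $\Hom(-,CW)$ are exact on commutative affine group schemes. Such a group scheme is of finite type (resp.\ finite) if and only if its character group and its Dieudonn\'e module are finitely generated (resp.\ of finite length over $\Z$ and $W(k)$); see \cite[IV, \S3 and V, \S1]{DG}.

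\item The letter $\phi$ denotes $F-1$ or $F^m$ with $m\ge1$. It is an isogeny of each $W_n$, with kernel $W_n[\phi]$. Every finite $k$-group embeds in a product of groups $\mu_n$ and $W_n[\phi]$. We write $\partial_\phi a$ for the torsor $\phi(w)=a$ under $CW[\phi]=\varinjlim W_n[\phi]$. On an affine scheme, every $CW[\phi]$-torsor has this form.
\end{itemize}

\section{Finite abelian torsors with modulus}\label{sec:modulus}

Let $U$ be a variety. We have $\Hom(\pab(U),G)=H^1(U,G)$ for finite $k$-groups $G$. The functor $H\mapsto H(U)/H(k)$ on $k$-groups is isomorphic to the functor of pointed morphisms $U\to H$, for any choice of base point. It is therefore left exact, and is pro-represented by a proalgebraic group $\Alb(U)$. As $U$ is reduced and connected, $\varpi_0(\Alb(U))=0$. Pulling back extensions gives a homomorphism
\[
\rho\colon\pab(U)\longrightarrow\varpi_1(\Alb(U)).
\]
It is functorial in $U$ and independent of the base point, because the torsor underlying an extension is invariant under translation. We put $N(U):=\Ker\rho$. A morphism $f\colon U\to H$ to a $k$-group induces, through $\rho$, a map $f_*\colon\pab(U)\to\varpi_1(H)$, which is additive in $f$.

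\begin{lem}\label{lem:epi}
The map $\rho$ is an epimorphism.
\end{lem}

\begin{proof}
We must show that $\varinjlim\Ext^1(H,G)\to H^1(U,G)$ is injective for finite $G$, the limit being taken over pointed morphisms $f\colon U\to H$. If an extension $J$ of $H$ by $G$ becomes trivial on $U$, then $f$ lifts to a pointed morphism $U\to J$. So $\Alb(U)\to H$ lifts to $J$, and the class of $J$ vanishes in the limit.
\end{proof}

Consequently the map $\pab(U)\to G$ classifying a torsor $P$ kills $N(U)$ if and only if $P$ is pulled back from an extension of $k$-groups. Equivalently, there is a $k$-group $J\supset G$ and a $G$-equivariant morphism $P\to J$. We then say that $P$ is \emph{of Albanese type}.

We next recall the case of a smooth connected curve $C^\circ$ with smooth compactification $C$. By \cite[V]{Serre}, we have $\Alb(C^\circ)=\varprojlim J_{C,\fn}$, and the transition maps are surjective with smooth connected kernels. By \eqref{eq:CO}, the map $\rho$ is an isomorphism. Every morphism $f$ from $C^\circ$ to a $k$-group, and every torsor $P$ under a finite $k$-group, has a least modulus \cite[Corollary 2.8]{CO}. It depends only on the restriction to the generic point. We write $c_y(f)$ and $c_y(P)$ for its coefficient at $y\in C$.

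For $r\ge0$, let $\fil_r$ be the group of covectors $a$ over the completed function field at $y$ with $p^i\ord_y(a_i)\ge-r$ for all $i$, and put $\fil^F_r=\sum_{i\ge0}F^i\fil_r$. We use the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item The value of $c_y$ on a sum is at most the maximum of its values on the summands. It does not increase under a homomorphism of coefficient groups. We have $c_y(f^*J)\le c_y(f)$ for an extension $J$, and $c_y(f)=0$ if $f$ is regular at $y$.
\item The number $c_y(f)$ is unchanged by composition with a homomorphism with finite kernel. The number $c_y(P)$ is unchanged by pushout along an injection.
\item We have $c_y\le1$ for morphisms to semi-abelian varieties, and for torsors under groups of multiplicative type \cite[Corollary 2.4]{CO}.
\item A rational map $a$ to $W_n$ has $c_y(a)\le r+1$ if and only if $a\in\fil^F_r$; see \cite[Proposition 6.4]{KR} and \cite[Remark 3.3]{CO}.
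\end{enumerate}
Here (C1) is formal. Property (C2) holds because the kernel of $\Alb(C^\circ)\to J_{C,\fn}$ has trivial $\varpi_0$, so that $\varpi_1(J_{C,\fn})$ is a quotient of $\pab(C^\circ)$.

\begin{definition}
A \emph{compactification} of $U$ is a pair $(X,D)$, where $X$ is a proper variety containing $U$ as an open subset and $D$ is an effective Cartier divisor with support $X\setminus U$. A \emph{curve on $U$} is a morphism $\nu\colon C^\circ\to U$; we also write $\nu$ for its extension $C\to X$. A \emph{modulus} on $U$ is a family $\fm=(\fm_\nu)$ of effective divisors on the curves $C$ such that, for some compactification $(X,D)$, we have $\fm_\nu\le\nu^*D$ for all $\nu$. We put $L_\nu:=\Ker(\Alb(C^\circ)\to J_{C,\fm_\nu})$ and
\[
\Alb(U,\fm):=\Alb(U)\Big/\sum_\nu\nu_*L_\nu,\qquad
\pab(U,\fm):=\pab(U)\Big/\sum_\nu\nu_*\varpi_1(L_\nu).
\]
\end{definition}

Compactifications exist, and any two are dominated by a third, so the moduli form a directed set. A morphism or torsor comes from the relevant quotient if and only if its restriction to every $\nu$ has modulus $\fm_\nu$. In that case we say that it \emph{has modulus} $\fm$.

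\begin{prop}\label{prop:limit}
The map $\rho$ induces an epimorphism $\pab(U,\fm)\to\varpi_1(\Alb(U,\fm))$. Moreover,
\[
\pab(U)=\varprojlim_{\fm}\pab(U,\fm),\qquad\Alb(U)=\varprojlim_{\fm}\Alb(U,\fm).
\]
\end{prop}

\begin{proof}
Each $L_\nu$ has trivial $\varpi_0$, hence so does $\sum\nu_*L_\nu$. Thus $\varpi_1(\Alb(U))\to\varpi_1(\Alb(U,\fm))$ is an epimorphism, and the first claim follows from Lemma \ref{lem:epi}.

For the second, we show that each torsor and each morphism has a modulus. Fix $(X,D)$. By (C1)--(C3), for torsors it is enough to treat a $W_n[\phi]$-torsor $P$. Cover $X$ by finitely many affine opens $X_i$. Each $X_i\cap U$ is affine, so $P$ is given there by a covector $a$. For a large integer $r$, all these covectors satisfy $a_l^{p^l}\in\cO_X(rD)$ for all $l$. By (C1) and (C4), $P$ has modulus $\nu^*((r+1)D)$ on every curve.

Now let $f\colon U\to H$ be a morphism, with $H$ smooth and connected. Write $H$ as an extension of an abelian variety by a smooth connected affine group $L$. Choose $(X,D)$ so that the map from $U$ to the abelian variety extends to $X$. The extension lifts to $H$ Zariski locally on $X$. So $f$ is locally the sum of a regular map and a map to $L$. As $L$ embeds in a product of copies of $\G_m$ and $W_n$, the previous argument applies.
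\end{proof}

We write $N(U,\fm)$ for the kernel of the epimorphism in Proposition \ref{prop:limit}. Exactness of limits gives $N(U)=\varprojlim N(U,\fm)$. The next lemma puts torsors of Albanese type in a standard form.

\begin{lem}\label{lem:standard}
Let $H$ be a smooth connected $k$-group, with abelian variety quotient $B_H$ and affine kernel. Let $P=f^*J$, where $f\colon U\to H$ is a morphism and $J$ is an extension of $H$ by a finite subgroup $G$ of $I=\G_m$ or $I=W_n$. After increasing $n$ in the second case, there are an extension $0\to I\to\cE\to B_H\to0$ and a $G$-equivariant morphism $P\to\cE$ over $B_H$, such that the induced map $U\to\cE/G$ is the composite of $f$ with a homomorphism.
\end{lem}

\begin{proof}
The kernel of $J\to B_H$ is affine and contains $G$. So the inclusion $G\to I$ extends to this kernel, after increasing $n$. Take for $\cE$ the pushout, and use the composite $P\to J\to\cE$.
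\end{proof}

For curves this gives the following, which is also a consequence of \cite[Theorem 1.4]{CO} for $\phi=F^m$ and of \cite{Bry} for $\phi=F-1$.

\begin{lem}\label{lem:curve}
If $a\in CW(k(C))$ and $c_y(\partial_\phi a)\le r+1$, then $a\in\fil^F_r+\phi(CW)$ at $y$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:standard} to the generalized Jacobian for the least modulus of $\partial_\phi a$. For large $n$ and $G=W_n[\phi]$, this torsor is the pullback of $\cE\to\cE/G$ along a rational map $f$ with $c_y(f)\le r+1$. Let $\sigma$ be a rational map to $\cE$, regular at $y$, with the same projection to the abelian variety as $f$. Let $\bar\sigma$ be its image in $\cE/G$. Then $a':=f-\bar\sigma$ takes values in $W_n/G$, which we identify with $W_n$ by $\phi$. We have $a'\in\fil^F_r$ by (C1), (C2) and (C4). Finally, $\partial_\phi a'\simeq\partial_\phi a$ over $k(C)$, so $a-a'\in\phi(CW(k(C)))$.
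\end{proof}

\section{Finite torsors over normal crossings pairs}\label{sec:snc}

In this section $X$ is a smooth projective variety and $E=\sum E_i$ is a reduced strict normal crossings divisor, possibly empty. Let $j\colon U=X\setminus E\to X$ be the inclusion and $b\colon X\to B$ the Albanese map. For $D=\sum d_iE_i\ge0$ we use the modulus
\[
\fm(D)_\nu:=\nu^*D+(\nu^*E)_{\red}.
\]
We abbreviate $\lfloor D/p\rfloor$ to $D/p$. Define Zariski subsheaves of $j_*CW$ by
\[
\cW(D):=\{a\mid a_i^{p^i}\in\cO_X(D)\text{ for all }i\},\qquad\cW^F(D):=\sum_{i\ge0}F^i\cW(D).
\]
These are sheaves of Dieudonn\'e modules. Directly from the definition,
\begin{equation}\label{eq:F}
Fa\in\cW(D)\iff a\in\cW(D/p).
\end{equation}
Put $M(X,D):=\Cok\bigl(b^*\colon\Ext^1(B,CW)\to H^1(X,\cW^F(D))\bigr)$.

\begin{thm}\label{thm:snc}
The group $\Alb(U,\fm(D))$ is of finite type, and $N=N(U,\fm(D))$ is finite. Moreover,
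\[
\Hom(N,\G_m)\simeq\NS(U)_{\tors},\qquad\Hom(N,CW)\simeq M(X,D)_{\fin}.
\]
\end{thm}

We begin with a local study. A \emph{chart} is an affine open $Y\subset X$ with an \'etale map $(t_1,\dots,t_d)\colon Y\to\A^d$ such that each $t_i$ is either a unit or an equation of a component of $E$, and every component meeting $Y$ occurs exactly once. Charts cover $X$, and the forms $d\log t_i$ are a basis of $\Omega^1_X(\log E)$ on $Y$. We use Serre's additive map \cite{SerreMex}
\[
\delta(a):=\sum_ia_i^{p^i-1}\,da_i.
\]
It takes values in closed forms, kills $F(CW)$, and maps $\cW(D)$ into $\Omega^1_X(\log E)(D)$. The Cartier operator sends $\delta(a)$ to $\delta(Va)$.

\begin{lem}\label{lem:delta}
Let $Y$ be a chart and $a\in CW(Y\cap U)$. If $\delta(a)$ lies in $\Omega^1_X(\log E)(D)$, then $a=g+Fh$ with $g\in\cW(D)(Y)$ and $h\in CW(Y\cap U)$.
\end{lem}

\begin{proof}
A function on $Y\cap U$ is uniquely a sum $\sum_Ic_I^pt^I$ over $I\in\{0,\dots,p-1\}^d$, and it lies in $\cO_X(D)$ if and only if each term does. The Cartier operator sends a closed form $\sum_{I,l}c_{I,l}^pt^I\,d\log t_l$ to $\sum_lc_{0,l}\,d\log t_l$. Hence $\delta(Va)$ lies in $\Omega^1_X(\log E)(D/p)$.

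We use induction on the least $n$ with $V^na=0$, for all $D$ at once. By induction, $Va=g'+Fh'$ with $g'\in\cW(D/p)(Y)$. Appending a last entry $0$, we write $g'=Vg$ with $g\in\cW(D)(Y)$, and $h'=Vh$. Subtracting $g+Fh$ reduces us to the case $a=(\dots,0,c)$. Then $\delta(a)=dc=\sum_{I,l}I_lc_I^pt^I\,d\log t_l$. So every term $c_I^pt^I$ with $I\ne0$ lies in $\cO_X(D)$, and the remaining term of $c$ is a $p$-th power.
\end{proof}

For an open $Y\subset X$, a morphism or torsor on $Y\cap U$ \emph{has modulus $\fm(D)$ over $Y$} if its restriction to each curve $\nu$ on $Y\cap U$ satisfies $c_y\le\ord_y(\nu^*D)+1$ whenever $\nu(y)\in Y\cap E$. This condition is local on $Y$.

\begin{prop}\label{prop:local}
Let $Y$ be a chart and $a\in CW(Y\cap U)$.
\begin{enumerate}
\item The morphism $a$ has modulus $\fm(D)$ over $Y$ if and only if $a\in\sum_iF^i\cW(D)(Y)$.
\item The torsor $\partial_\phi a$ has modulus $\fm(D)$ over $Y$ if and only if $a\in\sum_iF^i\cW(D)(Y)+\phi(CW(Y\cap U))$.
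\end{enumerate}
\end{prop}

\begin{proof}
Sufficiency follows from (C1) and (C4). For necessity, choose $D'=\sum d'_iE_i\ge D$ with $a\in\cW(D')(Y)$.

\emph{Test curves.} Suppose that $\delta(a)$ has a logarithmic pole of exact order $n\ge1$ along the component $E_1=\{t_1=0\}$. This means that $t_1^n\delta(a)=\sum\alpha_l\,d\log t_l$, where the $\alpha_l$ are regular at the generic point of $E_1$ and do not all vanish there. Choose a general point $z\in E_1\cap Y$ and constants $\lambda_l$ with $\sum\lambda_l\alpha_l(z)\ne0$. Put $e=2p$. Pull back along $Y\to\A^d$ the parametrized curve
\[
t_1=s^e(1+\lambda_1s),\qquad t_l=t_l(z)(1+\lambda_ls)\quad(l>1),
\]
and take the component through $y=(z,0)$. We obtain a curve $\nu$ with uniformizer $s$ at $y$ and $\ord_y\nu^*D=ed_1$. For every $l$ we have $\nu^*d\log t_l=(\lambda_ls+O(s^2))\,d\log s$. Therefore
\begin{equation}\label{eq:test}
\delta(\nu^*a)\text{ has a logarithmic pole of exact order }en-1\text{ at }y.
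\end{equation}

\emph{Part (1), and part (2) for $\phi=F^m$.} By (C4) or Lemma \ref{lem:curve}, we have $\nu^*a\in\fil_{ed_1}+F(CW)$. So \eqref{eq:test} gives $en-1\le ed_1$, that is, $n\le d_1$. The same holds along every component of $E$ meeting $Y$, so $\delta(a)\in\Omega^1_X(\log E)(D)$. By Lemma \ref{lem:delta}, $a=g+Fh$ with $g\in\cW(D)(Y)$.

In part (1), $h$ has modulus $\fm(D)$ over $Y$ by (C1) and (C2), and $h\in\cW(D'/p)$ by \eqref{eq:F}. If $D'\ne D$, then $\sup(D,D'/p)<D'$, and we conclude by induction on $D'$.

In part (2), we are done if $m=1$. Otherwise $\partial_{F^m}(Fh)$ has modulus $\fm(D)$ over $Y$, and it is the pushout of $\partial_{F^{m-1}}h$ along the inclusion $CW[F^{m-1}]\subset CW[F^m]$. We conclude by (C2) and induction on $m$.

\emph{Part (2) for $\phi=F-1$.} We may assume that $d'_1>d_1$ for a component $E_1$ meeting $Y$. We claim that $\delta(a)\in\Omega^1_X(\log E)(D'-E_1)$. If not, there is a test curve with $n=d'_1$. By Lemma \ref{lem:curve}, $\nu^*a=g+(F-1)h$ with $g\in\fil_{ed_1}$. Let $r\ge 0$ be minimal with $h\in\fil_r$. If $r\ge1$, then $Fh\notin\fil_{pr-1}$ and $h\in\fil_{pr-1}$. Since $(F-1)h\in\fil_{en}$, it follows that $r\le en/p=2n$. Hence $\delta(\nu^*a)=\delta(g)-\delta(h)$ has a logarithmic pole of order at most $\max(ed_1,2n)<en-1$. This contradicts \eqref{eq:test}.

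Now Lemma \ref{lem:delta} gives $a=g+Fh$ with $g\in\cW(D'-E_1)(Y)$. By \eqref{eq:F}, $h\in\cW(D'/p)\subset\cW(D'-E_1)$. Replacing $a$ by $g+h$ does not change the torsor, and we conclude by induction on $D'$.
\end{proof}

We now compute the kernel. The argument also works with no bound on ramification, so we treat two settings together.
\begin{enumerate}[label=(\alph*)]
\item The pair $(X,D)$ is as above, and $(\Pi,A,N,\cW,M)$ stands for
\[
\bigl(\pab(U,\fm(D)),\ \Alb(U,\fm(D)),\ N(U,\fm(D)),\ \cW^F(D),\ M(X,D)\bigr).
\]
\item The variety $X=U$ is any normal variety, and $(\Pi,A,N,\cW,M)$ stands for
\[
\bigl(\pab(U),\ \Alb(U),\ N(U),\ CW,\ M(U)\bigr).
\]
Here all modulus conditions are to be ignored.
\end{enumerate}
In setting (a), morphisms from $U$ to abelian varieties extend to $X$. So in both settings $A$ is a limit of smooth connected $k$-groups $H$ with $B_H=B$.

\begin{prop}\label{prop:kernel}
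In both settings, $\Hom(N,\G_m)\simeq\NS(U)_{\tors}$ and $\Hom(N,CW)\simeq M_{\fin}$.
\end{prop}

\begin{proof}
By (C3), $\Hom(\Pi,\G_m)=\varinjlim H^1(U,\mu_n)$, and this group surjects onto $\Pic(U)_{\tors}$. Let $P$ be a $\mu_n$-torsor. Its line bundle lies in $b^*\Pic^0(B)=b^*\Ext^1(B,\G_m)$ if and only if $P$ admits an equivariant map over $B$ to an extension of $B$ by $\G_m$. By Lemma \ref{lem:standard} and (C3), this happens if and only if $P$ comes from $\varpi_1(A)$. As $b^*\Pic^0(B)$ is divisible, we get an exact sequence
\[
0\longrightarrow\Hom(\varpi_1(A),\G_m)\longrightarrow\Hom(\Pi,\G_m)\longrightarrow\NS(U)_{\tors}\longrightarrow0.
\]
This proves the first formula.

For the second, we first show that
\begin{equation}\label{eq:hyper}
\Hom(\Pi,CW[\phi])=\mathbb{H}^1\bigl(X,\ \cW\xrightarrow{\phi}\cW\bigr),
\end{equation}
with the complex placed in degrees $0$ and $1$. In setting (b), this holds because the Zariski and fppf cohomology of $W_n$ agree. In setting (a), the map $j$ is affine, so $H^1(U,CW[\phi])$ is $\mathbb{H}^1$ of $j_*CW\xrightarrow{\phi}j_*CW$. By Proposition \ref{prop:local}(1) and (C2), $\phi$ is injective on $\cQ:=j_*CW/\cW$. Hence the right side of \eqref{eq:hyper} is the kernel of
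\[
H^1(U,CW[\phi])\longrightarrow H^0(X,\cQ/\phi\cQ).
\]
By Proposition \ref{prop:local}(2), this kernel consists of the torsors with modulus $\fm(D)$.

From \eqref{eq:hyper} we obtain a surjection $\beta\colon\Hom(\Pi,CW[\phi])\to H^1(X,\cW)[\phi]$. Explicitly, on a fine enough open cover $(X_i)$ of $X$, a torsor $P$ is given over $X_i\cap U$ by an equation $\phi(w_i)=a_i$, where $a_i$ and $w_i-w_l$ are sections of $\cW$. Then $\beta(P)$ is the class of the cocycle $(w_i-w_l)$. Let $M^0$ be the image of $\Ext^1(B,CW)$ in $H^1(X,\cW)$. We claim that
\begin{equation}\label{eq:claim}
P\text{ comes from }\varpi_1(A)\iff\beta(P)\in M^0.
\end{equation}

Take $n$ large and $G=W_n[\phi]$. Let $\cE$ be an extension of $B$ by $W_n$, with local lifts $\sigma_i\colon X_i\to\cE$ of $b$. An equivariant map $\theta\colon P\to\cE$ over $B$ amounts to a family of equivariant maps $w_i=\theta-\sigma_i$ from $P|_{X_i\cap U}$ to $W_n$, with $w_i-w_l=\sigma_l-\sigma_i$. The induced map $f\colon U\to\cE/G$ is $\phi(w_i)+\bar\sigma_i$ on $X_i\cap U$. In setting (a), Proposition \ref{prop:local}(1) shows that $f$ has modulus $\fm(D)$ if and only if every $\phi(w_i)$ is a section of $\cW$.

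If $P$ comes from $\varpi_1(A)$, Lemma \ref{lem:standard} provides such $\cE$ and $\theta$, with $f$ factoring through $A$. Then $\beta(P)=[\sigma_l-\sigma_i]\in M^0$. Conversely, suppose $\beta(P)=[\sigma_l-\sigma_i]$ for some $\cE$. After refining the cover and changing the $w_i$ by sections of $\cW$, we have $w_i-w_l=\sigma_l-\sigma_i$. The maps $w_i+\sigma_i$ glue to a map $\theta$ for which $f$ factors through $A$. This proves \eqref{eq:claim}.

Next, $\phi$ is surjective on $\Ext^1(B,CW)$, hence on $M^0$. Indeed, $p=FV$ is surjective because $\Ext^1(B[p],CW)=0$. The map $F-1$ is surjective on each $\Ext^1(B,W_n)$ by Lang's theorem, since this $W(k)$-module has finite length. We deduce exact sequences
\[
0\longrightarrow\Hom(\varpi_1(A),CW[\phi])\longrightarrow\Hom(\Pi,CW[\phi])\longrightarrow M[\phi]\longrightarrow0.
\]
Taking $\phi=F-1$ gives $\Hom(N,\Q_p/\Z_p)=M[F-1]$. For $\phi=F^m$, the maps $\beta$ are compatible with increasing $m$ and with the action of the Dieudonn\'e ring. In the limit they identify the Dieudonn\'e module of the local-local part of $N$ with $M[F^\infty]$. Finally, Fitting's lemma and Lang's theorem give
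\[
M_{\fin}=M[F^\infty]\oplus\bigl(W(k)\otimes_{\Z_p}M[F-1]\bigr),
\]
and the right side is $\Hom(N,CW)$.
\end{proof}

Return to setting (a). Let $\Lambda=W(k)[F]$, a noetherian skew polynomial ring, and put $\cR^F:=\cW^F(D)/CW_X$.

\begin{lem}\label{lem:fg}
Each $H^q(X,\cR^F)$ is a finitely generated $\Lambda$-module.
\end{lem}

\begin{proof}
The sheaf $\cR(D):=\cW(D)/CW_X$ has a finite filtration with quotients $\cO_X(\lfloor D/p^i\rfloor)/\cO_X$. Its cohomology therefore has finite length over $W(k)$, and likewise for $\cR(D/p)$. Consider
\[
\cR':=\{1\otimes Fh-F\otimes h\mid h\in\cR(D/p)\}\subset\Lambda\otimes_{W(k)}\cR(D).
\]
This is a sheaf of $W(k)$-modules, isomorphic to a Frobenius twist of $\cR(D/p)$. We claim that
\[
0\longrightarrow\Lambda\otimes_{W(k)}\cR'\longrightarrow\Lambda\otimes_{W(k)}\cR(D)\longrightarrow\cR^F\longrightarrow0
\]
is exact. Injectivity is seen on the terms of highest degree in $F$, and surjectivity is clear. Suppose that $\sum_{i=0}^nF^i\otimes g_i$ maps to zero, with $n\ge1$. Then $g_0$ lies in the image of $F$ on $j_*CW/CW_X$, so $g_0=Fh$ with $h\in\cR(D/p)$ by \eqref{eq:F}. After subtracting $1\otimes Fh-F\otimes h$, our element is $F$ times an element of smaller degree. The latter also maps to zero, because $F$ is injective on $j_*CW/CW_X$. The claim follows by induction on $n$.

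Cohomology commutes with direct sums on $X$. So the first two sheaves have finitely generated cohomology over $\Lambda$, and hence so does the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:snc}]
The formulas are Proposition \ref{prop:kernel}. The group $\NS(U)$ is a quotient of the N\'eron--Severi group of $X$, so its torsion is finite.

The module $H^1(X,CW)$ is a union of submodules of finite length. So Proposition \ref{prop:kernel}, applied to $X$ in setting (b), gives $M(X)=\Hom(N(X),CW)$. This has finite length by \eqref{eq:proper}. The exact sequence
\[
M(X)\longrightarrow M(X,D)\longrightarrow H^1(X,\cR^F)
\]
and Lemma \ref{lem:fg} show that $M(X,D)$ is finitely generated over $\Lambda$. Its submodule $M(X,D)_{\fin}$ is then finitely generated, and thus of finite length. Hence $N$ is finite.

It remains to see that the affine group $L=\Ker(A\to B)$ is of finite type. A homomorphism $\chi\colon L\to W_n$ gives, by pushout, an extension $\cE$ of $B$ and a morphism $f\colon U\to\cE$ with modulus $\fm(D)$. If $\sigma_i$ are local lifts of $b$ to $\cE$, the differences $f-\sigma_i$ define a global section of $\cR^F$. If this section vanishes, then $f$ extends to the projective variety $X$. It then generates an abelian variety and factors through $B$, so $\chi=0$. We obtain a $\Lambda$-linear injection $\Hom(L,CW)\to H^0(X,\cR^F)$. In the same way $\Hom(L,\G_m)$ embeds in the group of divisors supported on $E$. Both are therefore finitely generated, as required.
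\end{proof}

\section{The abelian fundamental group scheme of a normal variety}\label{sec:normal}

To prove Theorem \ref{thm:main}, we reformulate it in a way that descends along alterations.

\begin{definition}
A morphism $f\colon U\to H$ to a $k$-group \emph{controls} a modulus $\fm$ if $\Ker f_*$ has finite image in $\pab(U,\fm)$. We do not require $f$ to have modulus $\fm$.
\end{definition}

\begin{lem}\label{lem:index}
Let $U$ be a variety and $f\colon U\to H$ a morphism to a $k$-group.
\begin{enumerate}
\item If $T$ is the image of $\Alb(U)\to H$, then $f_*(\pab(U))$ has finite index in $\varpi_1(T)$.
\item Let $T\subset H$ be any subgroup and $\bar f\colon U\to H/T$ the composite. Let $Q\subset\pab(U)$ be a subgroup such that $f_*(Q)$ is a subgroup of finite index in $\varpi_1(T)$. Then $Q+\Ker f_*$ has finite index in $\Ker\bar f_*$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $T$ is generated by the differences $f(u)-f(u')$, and any two points of $U$ lie on an irreducible curve. For reasons of dimension, finitely many curves $C_i^\circ\to U$ give a surjection $\prod J_{C_i,\fn_i}\to T$. It induces a map on $\varpi_1$ with finite cokernel, and each $\pab(C_i^\circ)\to\varpi_1(J_{C_i,\fn_i})$ is an epimorphism. Part (2) holds because $\Ker\bar f_*=f_*^{-1}(\varpi_1(T))$, by left exactness of $\varpi_1$.
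\end{proof}

\begin{lem}\label{lem:control}
If some morphism controls $\fm$, then $N(U,\fm)$ is finite and $\Alb(U,\fm)$ is of finite type.
\end{lem}

\begin{proof}
Let $f\colon U\to H$ control $\fm$, and let $T_\nu$ be the image of $L_\nu$ in $H$. These groups are smooth and connected, so $T:=\sum T_\nu$ is the sum of finitely many of them, say for $\nu\in\Sigma$. The map $L_\nu\to T_\nu$ factors through $L'=\Ker(J_{C,\fn}\to J_{C,\fm_\nu})$ for some $\fn\ge\fm_\nu$. The kernel of $L_\nu\to L'$ has trivial $\varpi_0$. Hence $\varpi_1(L_\nu)\to\varpi_1(L')$ is an epimorphism, and $\varpi_1(L_\nu)\to\varpi_1(T_\nu)$ has finite cokernel.

So Lemma \ref{lem:index}(2) applies to $Q=\sum_{\nu\in\Sigma}\nu_*\varpi_1(L_\nu)$. This group dies in $\pab(U,\fm)$, so $\bar f\colon U\to H/T$ controls $\fm$. By construction $\bar f$ has modulus $\fm$. Write $A=\Alb(U,\fm)$, and let $H_0$ be its image in $H/T$. Then the composite
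\begin{equation}\label{eq:comp}
\pab(U,\fm)\longrightarrow\varpi_1(A)\longrightarrow\varpi_1(H_0)
\end{equation}
has finite kernel. Hence $N(U,\fm)$ is finite.

Let $H_1$ be a quotient of $A$ of finite type that dominates $H_0$. By Lemma \ref{lem:index}(1), $\pab(U,\fm)\to\varpi_1(H_1)$ has finite cokernel. As \eqref{eq:comp} has finite kernel, $\varpi_1(\Ker(H_1\to H_0))$ is finite, so $\Ker(H_1\to H_0)$ is finite. Thus $K:=\Ker(A\to H_0)$ is profinite. Then $K=\varpi_0(K)$ is the cokernel of $\varpi_1(A)\to\varpi_1(H_0)$, which is finite by Lemma \ref{lem:index}(1). So $A$ is of finite type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\varpi_0(\Alb(U,\fm))=0$. By Proposition \ref{prop:limit} and Lemma \ref{lem:control}, it therefore suffices to find a morphism controlling $\fm$.

Choose $(X,D)$ with $\fm_\nu\le\nu^*D$ for all $\nu$. By \cite[Theorem 4.1]{dJ}, there is a proper, surjective, generically \'etale map $g\colon X'\to X$, with $X'$ smooth and projective, such that $g^*D$ has strict normal crossings support. Put $U'=g^{-1}(U)$ and $\fm'=\fm(g^*D)$. Since $\fm'_\nu\ge\fm_{g\nu}$, the map $g_*$ induces $\pab(U',\fm')\to\pab(U,\fm)$. By Theorem \ref{thm:snc}, the Albanese map $f'\colon U'\to H':=\Alb(U',\fm')$ controls $\fm'$. Let $K''$ be a Galois closure of $k(U')/k(U)$, with group $\Gamma$.

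\emph{Step 1: the map $g_*\colon\pab(U')\to\pab(U)$ has finite cokernel.} Let $G$ be a finite quotient of the cokernel and $P$ the corresponding torsor. It is trivial on $U'$, so it has a $K''$-point $w$ over the generic point of $U$. The rule $\gamma\mapsto\gamma w-w$ is a homomorphism $\Gamma\to G(K'')=G(k)$. Let $G_0$ be its image. Then $P/G_0$ has a section over $k(U)$. It is finite over the normal variety $U$, so it is trivial. As $\pab(U)\to G/G_0$ is an epimorphism, $G=G_0$. Hence $G$ has order at most $\#\Gamma$.

\emph{Step 2: descent of $f'$.} Let $R_1,\dots,R_s$ be the reduced irreducible components of $U'\times_UU'$, with projections $p_1,p_2$. Let $T_i\subset H'$ be the image of $\Alb(R_i)$ under $f'p_1-f'p_2$, and put $T=\sum T_i$. Write $f''\colon U'\to H'/T$ for the composite. Then $f''p_1-f''p_2$ is constant on each $R_i$. In particular $f''$ takes finitely many values on each fibre of $g$.

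Regard $f''$ as an element of $(H'/T)(K'')$. For $\gamma\in\Gamma$, the point $\Spec K''\to U'$ and its conjugate by $\gamma$ define a point of some $R_i$. Thus $\gamma f''-f''$ is constant, and $\gamma\mapsto\gamma f''-f''$ is a homomorphism $\Gamma\to(H'/T)(k)$. Let $H$ be the quotient of $H'/T$ by its finite image. The resulting map $\bar f\colon U'\to H$ is generically $\Gamma$-invariant, so $\bar f=fg$ for a rational map $f$ from $U$ to $H$. The image of $(g,\bar f)\colon U'\to U\times H$ is the closure of the graph of $f$. It is proper, quasi-finite and birational over $U$. Since $U$ is normal, it is isomorphic to $U$, and $f$ is a morphism.

\emph{Step 3: $f$ controls $\fm$.} Let $Q\subset\pab(U')$ be the sum of the images of the maps $p_{1*}-p_{2*}$ on the groups $\pab(R_i)$. By Lemma \ref{lem:index}(1), $f'_*(Q)$ has finite index in $\varpi_1(T)=\varpi_1(\Ker(H'\to H))$. By Lemma \ref{lem:index}(2), $Q+\Ker f'_*$ has finite index in $\Ker\bar f_*$. Now $g_*(Q)=0$, and $\Ker f'_*$ has finite image in $\pab(U',\fm')$. So $g_*(\Ker\bar f_*)$ has finite image in $\pab(U,\fm)$. This group is the intersection of $\Ker f_*$ with the image of $g_*$. By Step 1 it has finite index in $\Ker f_*$, which finishes the proof.
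\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
The formulas are setting (b) of Proposition \ref{prop:kernel}. Fix a compactification $(X,D)$ and let $\fm_\nu=\nu^*D$. By (C3), every torsor under a group of multiplicative type has modulus $\fm$. So the multiplicative part of $N(U)$ embeds in the finite group $N(U,\fm)$, and $\NS(U)_{\tors}$ is finite. If $H^1(U,\cO_U)=0$, then $H^1(U,CW)=0$ by d\'evissage, and $N(U)$ has no unipotent part.
\end{proof}

\section{Two surfaces with infinite kernel}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
Let $U=B\times\Spec k[t]$, with $B$ a supersingular elliptic curve. The space $H^1(U,\cO_U)=H^1(B,\cO_B)\otimes k[t]$ is killed by $F$. It embeds in $H^1(U,CW)$, because $V$ is surjective on $CW(U)$. Its subspace $H^1(B,\cO_B)\otimes tk[t]$ restricts to zero on $B\times\{0\}$, whereas restriction is injective on classes pulled back from $B$. So this infinite-dimensional subspace embeds in $M(U)[F]$. Now apply Theorem \ref{thm:kernel}.
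\end{proof}

The second example is an open subset of a Hilbert modular surface. Choose a real quadratic field $K$ in which $p$ splits, a prime $\fp$ above $p$, and an integer $n\ge3$ prime to $p$. Let $Y$ be a connected component, over $k$, of the moduli space of polarized abelian surfaces $\mathcal{A}$ with real multiplication by $O_K$ and full level $n$ structure. We use the following standard facts.
\begin{enumerate}[label=(H\arabic*)]
\item The surface $Y$ has a smooth proper toroidal compactification that lifts to characteristic zero \cite{Rap}. Its first Betti number is zero \cite[IV.6]{vdG}, so its Albanese variety is trivial. There is also a normal projective compactification $Y^*$ with $Y^*\setminus Y$ finite \cite{Chai}.
\item The $p$-divisible group $\mathcal{A}[\fp^\infty]$ has dimension one and height two. Let $\omega$ be its cotangent line bundle. Its Hasse invariant is a section of $\omega^{p-1}$, whose zero divisor $Z\subset Y$ is proper over $k$ \cite{AG}. Put $U:=Y\setminus Z$.
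\item The \'etale quotient of $\mathcal{A}[\fp^\infty]$ over $U$ defines a character $\pi_1^{\text{\rm\'et}}(U)\to\Z_p^\times$. It has open image, by Ribet's irreducibility theorem \cite[\S4]{DR}.
\item Evaluation on the Tate object at a cusp embeds $\cO(U)$ in the ring of series $a_0+\sum a_\xi q^\xi$, where $\xi$ runs over the totally positive elements of a lattice in $K$ \cite{Rap}, \cite[\S5]{DR}.
\end{enumerate}

\begin{lem}\label{lem:const}
We have $\cO(U)=k$.
\end{lem}

\begin{proof}
Along $Z$ the formal group of $\mathcal{A}[\fp^\infty]$ has height two. The leading coefficient of its multiplication by $p$ trivializes $\omega^{p^2-1}|_Z$. So $\cO(Z)|_Z$ is a torsion line bundle, and $h^0(Y^*,\cO(rZ))$ grows at most linearly in $r$. By normality, $\cO(U)=\bigcup_rH^0(Y^*,\cO(rZ))$. Hence $\cO(U)$ has transcendence degree at most one.

Suppose that $f\in\cO(U)$ is nonzero, with $q$-expansion $f(q)$ having no constant term. Let $\alpha\in O_K$ be totally positive with $\alpha\equiv1\pmod{np}$. Subgroups $\mathcal{G}\subset\mathcal{A}$ that are \'etale locally isomorphic to $O_K/\alpha$ are parametrized by a finite \'etale cover of $U$. The rule $(\mathcal{A},\mathcal{G})\mapsto\mathcal{A}/\mathcal{G}$, with the polarization that pulls back to $\alpha$ times the given one, is a Hecke correspondence preserving $U$. The quotient of the Tate object by the $\alpha$-torsion of its torus is the Tate object with parameter $q^\alpha$. Therefore $f(q^\alpha)=\sum a_\xi q^{\alpha\xi}$ is the expansion of a function on this cover. It is algebraic over $\cO(U)$, so $f(q)$ and $f(q^\alpha)$ are algebraically dependent.

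Let $\tau_1,\tau_2$ be the real embeddings of $K$. Choose $\lambda_1,\lambda_2>0$ such that $\ell=\lambda_1\tau_1+\lambda_2\tau_2$ is injective on $K$. Only finitely many totally positive lattice points satisfy a given bound on $\ell$. So $\ell$ attains its minimum on the exponents of $f(q)$ at a unique $\xi_0$, and every linear form close to $\ell$ attains its minimum at the same point. Take $\alpha=1+np(r+\sqrt{\Delta})$, where $\Delta$ is the discriminant of $K$ and $r$ is a large integer. Then $\tau_1(\alpha)/\tau_2(\alpha)$ is close to $1$, so $\xi\mapsto\ell(\alpha\xi)$ is proportional to a form close to $\ell$. The leading exponent of $f(q^\alpha)$ with respect to $\ell$ is thus $\alpha\xi_0$.

As $\alpha\notin\Q$, the elements $\xi_0$ and $\alpha\xi_0$ are linearly independent over $\Q$. The monomials $f(q)^if(q^\alpha)^l$ then have distinct leading exponents. So $f(q)$ and $f(q^\alpha)$ are algebraically independent, a contradiction.
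\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
Let $f\colon U\to H$ be a morphism to a smooth connected $k$-group. Its composite with $H\to B_H$ extends to the toroidal compactification, so it is constant by (H1). Hence $f$ lands in a translate of an affine group, and is constant by Lemma \ref{lem:const}. Thus $\Alb(U)=0$ and $N(U)=\pab(U)$. By (H3), this group surjects onto an open subgroup of $\Z_p^\times$, hence onto $\Z_p$.
\end{proof}

\section{Arbitrary ground fields}\label{sec:fields}

Now let $k$ be any field of characteristic $p$. Let $U$ be a $k$-variety such that $U_{\kb}$ is a normal variety, and fix $x_0\in U(k)$. Define $\pab(U)$ by pointed torsors and $\Alb(U)$ by pointed morphisms. Brion \cite{Brion} defines $\varpi_1$ over any field, and it again represents $\Ext^1(H,-)$ on finite groups when $\varpi_0(H)=0$. The proof of Lemma \ref{lem:epi} then gives an exact sequence
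\[
0\longrightarrow N(U)\longrightarrow\pab(U)\longrightarrow\varpi_1(\Alb(U))\longrightarrow0.
\]
For a modulus $\fm$ on $U_{\kb}$, let $\pab(U,\fm)$ be the quotient of $\pab(U)$ classifying the pointed torsors whose base change has modulus $\fm$.

\begin{thm}\label{thm:fields}
\hspace{1em}
\begin{enumerate}
\item The natural map $u\colon\pab(U_{\kb})\to\pab(U)_{\kb}$ sends $N(U_{\kb})$ onto $N(U)_{\kb}$.
\item For every $\fm$, the image of $N(U)$ in $\pab(U,\fm)$ is finite.
\item If $U$ is affine, then $N(U)$ is finite and of multiplicative type. If moreover $\NS(U_{\kb})$ is torsion-free, then $\pab(U)\simeq\varpi_1(\Alb(U))$.
\item If $k$ is perfect and $\fm$ is stable under $\mathrm{Gal}(\kb/k)$, then $\Alb(U_{\kb},\fm)$ and the first exact sequence of Theorem \ref{thm:main} descend to $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Torsors of Albanese type remain so after base change, so $u(N(U_{\kb}))\subset N(U)_{\kb}$. For the reverse inclusion, let $\chi\colon\pab(U)_{\kb}\to G'$ be a homomorphism to a finite $\kb$-group that kills $u(N(U_{\kb}))$. We must show that it kills $N(U)_{\kb}$.

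The map $\chi$ factors through $G_{\kb}$ for a finite quotient $G$ of $\pab(U)$. Let $P$ be the corresponding pointed torsor. By assumption $\chi_*P_{\kb}$ is of Albanese type. So there are a $\kb$-group $J\supset G'$ and a pointed morphism $P_{\kb}\to J$ that is equivariant through $\chi$. These data are defined over a finite extension $k'/k$. By adjunction we get a pointed morphism from $P$ to the $k$-group $\Res_{k'/k}J$, equivariant through a homomorphism $\psi\colon G\to\Res_{k'/k}J$. Hence $P/\Ker\psi$ is of Albanese type, and the image of $N(U)$ in $G$ lies in $\Ker\psi$. Since $\chi$ factors through $\psi_{\kb}$, it kills $N(U)_{\kb}$. This proves (1).

The map $\pab(U_{\kb})\to\pab(U,\fm)_{\kb}$ factors through $\pab(U_{\kb},\fm)$, in which $N(U_{\kb})$ has finite image by Theorem \ref{thm:main}. So (2) follows from (1). Part (3) follows from (1) and Theorem \ref{thm:kernel}.

If $k$ is perfect, base change to $\kb$ commutes with $\pab$ by \cite[II, Proposition 5]{Nori}, with $\varpi_1$ by the main theorem of \cite{Brion}, and with $\Alb$ by Weil restriction. The subgroups $\sum\nu_*L_\nu$ and $\sum\nu_*\varpi_1(L_\nu)$ are Galois stable, so they descend. This proves (4).
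\end{proof}

\begin{rem}
For a smooth curve, $\Alb(U)$ is the limit of the generalized Jacobians over $k$ by \cite[Proposition 2.1]{Yam}, and $N(U_{\kb})=0$ by \eqref{eq:CO}. So part (1) contains \cite[Theorem 1.4]{Yam}. Over an imperfect field, we do not claim that the torsors in part (2) come, up to a finite group, from a single group of finite type. With our geometric notion of modulus this already fails for $\A^1$: for $\lambda\in k\setminus k^p$, the $\alpha_p$-torsors $w^p=\lambda t^{pn}$ with $p\nmid n$ are geometrically trivial, but require generalized Jacobians of unbounded modulus.
\end{rem}

\end{document}
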